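# A short proof that integral foliated simplicial volume bounds cost

Claude

*Autonomous unpublished manuscript*

**Abstract.** Löh proved that the cost of a free ergodic action of the fundamental group of an oriented closed manifold is at most one plus the corresponding parametrised simplicial volume. We give a short proof that uses only the definition of cost and elementary singular homology. A one-line identity lifts a parametrised fundamental cycle to a cycle whose coefficients are formal sums of equivalence classes. The degree of the lift is nonzero and constant along orbits, and this gives an explicit graphing of the required cost.

## 1. Introduction

### Definitions and statement

Let $M$ be an oriented closed connected $n$-manifold with fundamental group $\Gamma$ and universal cover $\widetilde M$. For a right $\mathbb Z\Gamma$-module $L$, put
$$C_*(M;L)=L\otimes_{\mathbb Z\Gamma}C_*(\widetilde M).$$
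Let $\alpha$ be a measure-preserving Borel action of $\Gamma$ on a standard probability space $(X,\mu)$, with orbit relation $S$.

A *graphing* of $S$ is a countable family of Borel bijections between Borel subsets of $X$ whose graphs generate $S$. Its cost is the sum of the measures of the domains, and $\operatorname{Cost}\alpha$ is the infimum of these costs. It is enough to generate $S$ off an invariant null set, since the restrictions of all group elements to that set cost nothing. The number $\operatorname{Cost}\Gamma$ is the infimum of $\operatorname{Cost}\alpha$ over essentially free $\alpha$.

Let $B=L^\infty(X,\mathbb Z)$, with $(f\gamma)(x)=f(\gamma x)$. An *$\alpha$-fundamental cycle* is a cycle $c\in C_n(M;B)$ representing the image of $[M]$ under the inclusion of constants $\mathbb Z\to B$. If $c=\sum_j f_j\otimes\sigma_j$ with the simplices $\sigma_j$ in distinct $\Gamma$-orbits, then $|c|_1=\sum_j\int_X|f_j|\,d\mu$. The infimum of $|c|_1$ over such cycles is the *parametrised simplicial volume* $|M|^\alpha$. The *integral foliated simplicial volume* is $|M|=\inf_\alpha|M|^\alpha$.

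**Theorem 1.** *For every such action $\alpha$,*
$$\operatorname{Cost}\alpha-1\le |M|^\alpha .$$
*In particular, $\operatorname{Cost}\Gamma-1\le|M|$.*

### Previous work

Theorem 1 is due to Löh [L2, Theorem 1.2], who states the first inequality for essentially free ergodic actions. For free actions, ergodicity can also be removed using the ergodic decomposition formulas in [KM, §18] and [LS, Theorem 1.1]. Later papers [LS, LLMSU] quote the estimate from [L2], and I know of no other proof.

Löh's proof has three parts.

1. A fundamental cycle is evaluated on almost every orbit, giving locally finite fundamental cycles of $\widetilde M$ [FLPS, Lemma 2.5]. Each is split along the components of an adjacency graph. An analysis of a homologically nontrivial component shows that $S$ is a "translation finite extension" of a subrelation defined by the cycle [L2, Lemma 4.5].
2. A cost estimate for translation finite extensions is proved [L2, Lemma 2.11]. It uses Gaboriau's induction formula [G, Proposition II.6], additivity of cost, monotonicity under restriction, and the marker lemma.
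3. Finite groups are treated separately, and the inequality for $\operatorname{Cost}\Gamma$ uses a reduction to ergodic actions [LP, Proposition 4.17].

### What is new

The contribution is a simpler proof. Part 1 is replaced by the identity (2) below and by taking the degree of a single cycle. We need no adjacency graphs, decomposition into components or locally finite homology. Part 2 is replaced by an explicit graphing, so no theorem about cost is used. Part 3 disappears, because the argument applies to all actions.

The method also gives an exact generation statement (Theorem 4), which I have not found in the literature.

Some ideas are retained from earlier work. The maps $\varphi_j$ below are Löh's. The lifting argument is modelled on her bound for the rank of $\Gamma$ [L1, Lemma 4.2], where an integral cycle is lifted to a covering space. Adding finitely many group elements on a small set is the device of [KM, Proposition 25.1] and [L2, Lemma 2.11].

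## 2. The degree of a twisted cycle

The following lemma is standard: $\deg$ is the Poincaré duality map $H_n(M;L)\to H^0(M;L)=L^\Gamma$. We need only its existence, not its bijectivity, and we include the construction for completeness.

**Lemma 2.** *There are homomorphisms $\deg\colon H_n(M;L)\to L^\Gamma$, natural in the right $\mathbb Z\Gamma$-module $L$, such that $\deg[M]=1$ for $L=\mathbb Z$.*

*Proof.* Let $K\subset\widetilde M$ be a point or a closed ball in a chart. The homology of $C_*(\widetilde M,\widetilde M\setminus K)$ is $\mathbb Z$, concentrated in degree $n$. The orientation lifted from $M$ selects generators, compatibly with deck transformations and with restriction from a ball to its points [H, §3.3]. By the universal coefficient theorem, the target of the chain map
$$t_K\colon C_*(M;L)\to L\otimes_{\mathbb Z}C_*(\widetilde M,\widetilde M\setminus K),\qquad \ell\otimes\sigma\mapsto\sum_{\gamma\in\Gamma}\ell\gamma^{-1}\otimes\gamma\sigma,$$
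has $n$-th homology $L$. The sum is finite, because only finitely many translates of $\sigma$ meet $K$.

Each point $p$ thus gives a natural homomorphism $\deg_p\colon H_n(M;L)\to L$. For $p$ in a ball $K$, it equals the map induced by $t_K$. So $\deg_p$ is locally constant in $p$, hence independent of $p$. Call it $\deg$.

For $\lambda\in\Gamma$, composing $t_p$ with $\ell\otimes\sigma\mapsto\ell\lambda^{-1}\otimes\lambda\sigma$ gives $t_{\lambda p}$. Hence $\deg_{\lambda p}(a)=\deg_p(a)\lambda^{-1}$, and $\deg$ takes values in $L^\Gamma$.

Finally, let $U$ be an evenly covered open neighbourhood of the image $\bar p\in M$ of $p$. By subdivision, represent $[M]$ by a cycle $z$ each of whose simplices lies in $U$ or misses $\bar p$. The part of $z$ in $U$ represents the local orientation at $\bar p$, and $t_p(z)$ is its lift to the sheet through $p$. So $\deg[M]=1$. ∎

By naturality, every $\alpha$-fundamental cycle has degree $1\in B$.

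## 3. Proof of Theorem 1

If $n=0$, then $\Gamma$ is trivial and there is nothing to prove. Let $n\ge1$, and fix an $\alpha$-fundamental cycle $c$.

Choose a set $D\subset\widetilde M$ containing exactly one point of each $\Gamma$-orbit. Call a singular simplex *based* if its $0$-th vertex lies in $D$. The based simplices form a $\mathbb Z\Gamma$-basis of $C_*(\widetilde M)$, so we can write
$$c=\sum_{j=1}^m f_j\otimes\sigma_j$$
with distinct based simplices $\sigma_j$ and bounded Borel functions $f_j\colon X\to\mathbb Z$.

The faces $\partial_1\sigma_j,\dots,\partial_n\sigma_j$ are based. The remaining face is $\partial_0\sigma_j=g_j\tau_j$, with $g_j\in\Gamma$ and $\tau_j$ based. Thus, for a coefficient $\ell$ in any module,
$$\partial(\ell\otimes\sigma_j)=\ell g_j\otimes\tau_j+\sum_{k=1}^n(-1)^k\,\ell\otimes\partial_k\sigma_j. \tag{1}$$

Let $\varphi_j$ be the restriction of $g_j^{-1}$ to $\{f_j\ne0\}$. Since the $f_j$ are integer valued, these maps have total cost
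$$w(c):=\sum_{j=1}^m\mu\{f_j\neq0\}\le|c|_1.$$

### Step 1. A nonzero invariant of orbits

**Proposition 3.** *Let $R$ be an equivalence relation on $X$ containing the graphs of the $\varphi_j$. Write $[x]$ for the $R$-class of $x$, and let $P$ be the free abelian group on the set of $R$-classes. There are a finite set $F\subset\Gamma$ and bounded Borel functions $h_\gamma\colon X\to\mathbb Z$ such that, on an invariant conull Borel set $X_0$, the function*
$$\xi(x)=\sum_{\gamma\in F}h_\gamma(x)\,[\gamma x]\in P$$
*is constant on $\Gamma$-orbits and has coefficient sum $1$.*

*Proof.* Let $L$ be the group of all functions $X\to P$ of the displayed form, for arbitrary finite $F$ and bounded Borel $h_\gamma$. We identify functions that agree outside a null set. Then $L$ is a right $\mathbb Z\Gamma$-module via $(u\gamma)(x)=u(\gamma x)$, and summing coefficients gives a module homomorphism $s\colon L\to B$.

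For $f\in B$, define $\hat f\in L$ by
$$\hat f(x)=f(x)\,[x].$$
The map $f\mapsto\hat f$ is additive, and $s(\hat f)=f$. It need not be equivariant, but
$$\hat f_j\,g_j=\widehat{f_jg_j}. \tag{2}$$
Indeed, the two sides at $x$ are $f_j(g_jx)[g_jx]$ and $f_j(g_jx)[x]$. If $f_j(g_jx)\neq0$, then $\varphi_j(g_jx)=x$, so $[g_jx]=[x]$.

Extend the hat additively to chains by applying it to the coefficients of based simplices. By (1) and (2),
$$\partial\hat c=\widehat{\partial c}=0.$$
Let $\xi\in L^\Gamma$ be the degree of the cycle $\hat c$. By naturality, $s(\xi)$ is the degree of $c$, which is $1$. Since $\Gamma$ is countable, the identities $\xi\gamma=\xi$ and $s(\xi)=1$ all hold pointwise on an invariant conull Borel set. ∎

### Step 2. The graphing

Apply Proposition 3 to the relation $R$ generated by the $\varphi_j$. Let $A\subset X$ be a Borel set meeting almost every orbit. Let $A'$ be the Borel set of those points of $A$ whose orbit contains another point of $A$. Enumerate $\Gamma=\{\lambda_1,\lambda_2,\dots\}$, and let $X_i$ be the set of $x$ for which $i$ is the least index with $\lambda_ix\in A$. Consider three families of maps:

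- (a) the maps $\varphi_j$, of total cost $w(c)$;
- (b) the maps $\lambda_i|_{X_i}$, of total cost at most $1$, since the $X_i$ are disjoint;
- (c) the maps $\gamma|_{A'}$ for $\gamma\in F$, of total cost $|F|\,\mu(A')$.

Together they generate $S$ on the invariant conull set $X_0\cap\Gamma A$. To see this, take two points of one orbit in this set, and use (b) to move them to points $x,y\in A$. If $x=y$, we are done. Otherwise $x,y\in A'$. Since $\xi(x)=\xi(y)\ne0$, some $R$-class occurs in both sums. That is,
$$[\gamma x]=[\gamma'y]\qquad\text{for some }\gamma,\gamma'\in F.$$
Now (c) joins $x$ to $\gamma x$ and $y$ to $\gamma'y$, and (a) joins $\gamma x$ to $\gamma'y$. Therefore
$$\operatorname{Cost}\alpha\le w(c)+1+|F|\,\mu(A'). \tag{3}$$

### Step 3. Making $A'$ small

The set $F$ does not depend on $A$, and $\mu(A')$ can be made arbitrarily small. For ergodic actions this is immediate. If $\mu$ has an atom, let $A$ be that point, so that $A'=\emptyset$. Otherwise let $A$ be any set of small positive measure.

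For general actions we use the usual marker construction (compare [KM, Lemma 6.7]). Identify $X$ with a Borel subset of $[0,1]$, put $b(x)=\inf\Gamma x$, and let $Y$ be the invariant Borel set on which this infimum is attained. For each $k\geq 1$, the set
$$A=\{x\in Y: x=b(x)\}\ \cup\ \{x\in X\setminus Y: x<b(x)+1/k\}$$
meets every orbit. Moreover, $A'$ lies in the second set of this union, which decreases to $\emptyset$ as $k\to\infty$.

So (3) gives
$$\operatorname{Cost}\alpha-1\le w(c)\le|c|_1.$$
Taking the infimum over $c$ proves the first inequality.

For the second, let $\alpha$ be any action and let $\beta$ be the Bernoulli action on $[0,1]^\Gamma$. Then $\alpha\times\beta$ is essentially free. Pulling back coefficients turns an $\alpha$-fundamental cycle into an $(\alpha\times\beta)$-fundamental cycle of the same norm. Hence
$$\operatorname{Cost}\Gamma-1\le\operatorname{Cost}(\alpha\times\beta)-1\le|M|^{\alpha\times\beta}\le|M|^\alpha .$$
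Taking the infimum over $\alpha$ completes the proof of Theorem 1. ∎

## 4. Two complements

Neither of the following is needed for Theorem 1.

### The weightless version

The proof bounds $\operatorname{Cost}\alpha-1$ by $w(c)$, which depends only on the supports of the coefficients. It also works over any nonzero commutative unital ring $Z$. Take the $f_j$ and $h_\gamma$ to be Borel functions with finitely many values in $Z$, and let $P$ be the free $Z$-module on the $R$-classes. The coefficient sum of $\xi(x)$ is still $1\ne0$, and the argument for $\operatorname{Cost}\alpha-1\le w(c)$ is unchanged. This recovers Löh's weightless estimate [L2, Theorem 4.6].

### Exact generation

Step 2 used only that $\xi\neq0$. Over $\mathbb Z$, the fact that the coefficient sum is exactly $1$ gives more. The following is a measured analogue of the fact that a connected covering of degree one is trivial.

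**Theorem 4.** *Let $c\in C_n(M;L^\infty(X,\mathbb Z))$ be an $\alpha$-fundamental cycle, with associated maps $\varphi_1,\dots,\varphi_m$. If $R\subset S$ is an ergodic Borel subequivalence relation containing their graphs, then $R=S$ on an invariant conull set.*

*Proof.* Take $\xi$ and $X_0$ from Proposition 3. Let
$$d(x)=\sum_{\gamma\in F,\ (x,\gamma x)\in R}h_\gamma(x)$$
be the coefficient of $[x]$ in $\xi(x)$. This function is Borel, and on $X_0$ it is constant on $R$-classes. By ergodicity, after passing to a smaller $\Gamma$-invariant conull set $X_0$, it equals a constant $d_0\in\mathbb Z$.

Let $x\in X_0$. For every $y\in\Gamma x$, the coefficient of $[y]$ in $\xi(x)=\xi(y)$ is $d_0$. No class outside $\Gamma x$ occurs in $\xi(x)$. Since $\xi(x)$ is a finite sum with coefficient sum $1$, the number $N$ of $R$-classes in $\Gamma x$ is finite and satisfies $d_0N=1$. Hence $N=1$. ∎

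Consequently, if $T$ is *any* ergodic Borel automorphism of $(X,\mu)$ whose graph lies in $S$, then $T,\varphi_1,\dots,\varphi_m$ generate $S$ almost everywhere, at cost $1+w(c)$. It is classical that such a $T$ exists when $S$ is ergodic and $\mu$ is nonatomic [K, Theorem 3.5]. In that case Theorem 4 can replace Steps 2 and 3, and the constant $1$ in Löh's inequality is the cost of $T$.
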